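\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\y}{\mathbf y}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Lucky}{Lucky}
\DeclareMathOperator{\lucky}{lucky}
\DeclareMathOperator{\vol}{Vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Magic coefficients of preorder polytopes and lucky cars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ehrhart polynomial of an $n$-dimensional preorder polytope has nonnegative coefficients in the basis $t^k(1+t)^{n-k}$. We solve the problem of finding a combinatorial interpretation of these coefficients: after multiplication by $n!$, they count parking words by their number of unlucky cars. The same statistic works after simplices indexed by arbitrary filters are added to the polytope. In particular, it works for the sum of the unit cube and any transversal polymatroid. We attach a rooted tree to each parking word and show that the lucky cars are leaves of this tree. Deleting such leaves leads to a formula for the number of lattice points as a sum of products of linear functions of the Minkowski parameters.
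\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^n$ be an $n$-dimensional polytope with vertices in $\Z^n$. By a theorem of Ehrhart \cite{Ehrhart}, the number $i(P,t)$ of lattice points in $tP$ is a polynomial of degree $n$ in the positive integer $t$. It therefore has a unique expansion
\begin{equation}\label{magic}
i(P,t)=\sum_{k=0}^n \mu_k(P)\,t^k(1+t)^{n-k}.
\end{equation}
The $\mu_k(P)$ are the \emph{magic coefficients} of $P$, and $P$ is \emph{magic positive} if none of them is negative \cite{FH}. A magic positive polytope has positive Ehrhart coefficients, and by a theorem of Br\"and\'en \cite{Branden} its $h^*$-polynomial has only real zeros.

Avila, Ferroni and Morales \cite{AFM} proved that Pitman--Stanley polytopes are magic positive by expressing their magic coefficients in terms of the lucky cars of a parking protocol. Certain arbor polytopes were treated by Athanasiadis, Xiao and Yan \cite{AXY}. Arbor polytopes are special cases of the \emph{preorder polytopes} of Athanasiadis and Chapoton \cite{AC}. For a preorder $\tau$ on $\{1,\dots,n\}$, this polytope is
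\begin{equation}\label{Qtau}
Q_\tau=\Big\{x\in\R_{\ge0}^n\ \Big|\ \sum_{s\in J}x_s\le |J|\text{ for every order ideal $J$ of }\tau\Big\}.
\end{equation}
It was shown in \cite{PF}, by means of exponential generating functions, that $Q_\tau$ is always magic positive. The last section of that paper asks for a direct combinatorial interpretation of the $\mu_k(Q_\tau)$, for instance by a statistic on $\tau$-parking words. It also asks that the interpretation be extended to preorder-filter polytopes, and to sums of the unit cube with a transversal polymatroid.

We answer this question by defining lucky cars for an arbitrary preorder. We prove (Theorem \ref{main1}) that
\begin{equation}\label{answer}
n!\,\mu_k(P)=\#\{\text{parking words with exactly $k$ unlucky cars}\}
\end{equation}
whenever $P$ is the Minkowski sum of $Q_\tau$ and any number of simplices indexed by filters of $\tau$. For a chain, our statistic is the classical number of lucky cars of a parking function. For an antichain, $Q_\tau$ is the unit cube and every subset is a filter. Formula (\ref{answer}) is a specialization of an identity in which every simplex has its own dilation parameter (Theorem \ref{main2}).

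The classical protocol uses the fact that the spots lie along a single street, so that a car does no harm by taking the first free spot it meets. For a general preorder, such a car may block a later one. We therefore let each car take the best spot that still leaves room for the others, and we measure luck by asking who would inherit the spot of a car that stayed away.

These inheritances form a rooted tree, which we construct in Section \ref{strees} from a system of prices on the spots. In Section \ref{sremove} we show that lucky cars are leaves of the tree, so that any set of them can be deleted, and we count the ways of putting them back. A bijection (Proposition \ref{bij}) then identifies the resulting sum with Postnikov's formula for the number of lattice points. Magic positivity is not used in the proof.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. For a nonempty set $I\subset[n]$, let
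$$\Delta_I=\conv(\{0\}\cup\{e_s\mid s\in I\})\subset\R^n,$$
where $e_1,\dots,e_n$ are the unit vectors. Given nonempty subsets $I_1,\dots,I_m$ of $[n]$, not necessarily distinct, and $\y\in\Z_{\ge0}^m$, we put
$$P(\y)=y_1\Delta_{I_1}+\dots+y_m\Delta_{I_m}.$$
This is a transversal polymatroid. It consists of the points $x\in\R^n_{\ge0}$ with
\begin{equation}\label{ineq}
\sum_{s\in S}x_s\le\sum_{j:\,I_j\cap S\ne\emptyset}y_j\qquad\text{for all }S\subset[n].
\end{equation}

Call $a\in\Z_{\ge0}^m$ \emph{admissible} if $\sum_{j\in J}a_j\le|\bigcup_{j\in J}I_j|$ for all $J\subset[m]$.

\begin{thm}[Postnikov]\label{post}
For every $\y\in\Z^m_{\ge0}$,
$$|P(\y)\cap\Z^n|=\sum_{a\text{ admissible}}\ \prod_{j=1}^m\frac{y_j(y_j+1)\cdots(y_j+a_j-1)}{a_j!}.$$
\end{thm}

This is \cite[Theorem 11.3]{Postnikov}, applied to the sets $I_j\cup\{0\}$ with parameters $y_j$ and the set $[n]\cup\{0\}$ with parameter $1$, after the coordinate $x_0$ is dropped.

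We need a version of the formula in which the sum runs over words. For $v=(v_1,\dots,v_r)\in[m]^r$, let $y_v=y_{v_1}\cdots y_{v_r}$ and
$$D(v)=\Big\{c\in\Z_{>0}^r\ \Big|\ \sum_{i\in S}c_i\le\Big|\bigcup_{i\in S}I_{v_i}\Big|\text{ for all }S\subset[r]\Big\}.$$
For $c\in\Z^r_{>0}$, let
$$H(c)=c_1(c_1+c_2)\cdots(c_1+\dots+c_r).$$
When $r=0$, the set $D(v)$ consists of the empty vector, and $y_v=H(c)=1$.

\begin{lem}\label{words}
For every $\y\in\Z^m_{\ge0}$,
\begin{equation}\label{ewords}
|P(\y)\cap\Z^n|=\sum_{r=0}^n\ \sum_{v\in[m]^r}y_v\sum_{c\in D(v)}\frac1{H(c)}.
\end{equation}
\end{lem}

\begin{proof}
The summand in Theorem \ref{post} is the coefficient of $z_1^{a_1}\cdots z_m^{a_m}$ in
$$\prod_{j=1}^m(1-z_j)^{-y_j}=\exp\Big(\sum_{j=1}^m\sum_{b\ge1}\frac{y_jz_j^b}{b}\Big)
=\sum_{r\ge0}\frac1{r!}\sum_{v\in[m]^r}\sum_{c\in\Z_{>0}^r}y_v\prod_{i=1}^r\frac{z_{v_i}^{c_i}}{c_i}.$$
The pair $(v,c)$ contributes to the exponents $a_j=\sum_{i:\,v_i=j}c_i$. If $a$ is admissible, taking $J=\{v_i\mid i\in S\}$ shows that $c\in D(v)$. The converse follows by taking $S=\{i\mid v_i\in J\}$. Since $D(v)$ is empty for $r>n$, we obtain
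$$|P(\y)\cap\Z^n|=\sum_{r=0}^n\frac1{r!}\sum_{v\in[m]^r}y_v\sum_{c\in D(v)}\frac1{c_1\cdots c_r}.$$
Grouping permutations by their last entry gives, by induction on $r$,
$$\frac1{c_1\cdots c_r}=\sum_{\sigma\in\mathfrak S_r}\frac1{H(c_{\sigma(1)},\dots,c_{\sigma(r)})}.$$
Permuting $v$ and $c$ simultaneously preserves both $y_v$ and the condition $c\in D(v)$. So all $r!$ permutations make the same contribution, and (\ref{ewords}) follows.
\end{proof}

\section{Filter systems and lucky cars}

\begin{defn}\label{dfilter}
A \emph{filter system} is a sequence $\I=(I_1,\dots,I_m)$ of nonempty subsets of $[n]$, with $m\ge n$, such that
\begin{itemize}
\item[a)] $s\in I_s$ for all $s\in[n]$, and
\item[b)] $I_s\subset I_j$ whenever $j\in[m]$ and $s\in I_j$.
\end{itemize}
Its polytope is $P_\I=\Delta_{I_1}+\dots+\Delta_{I_m}$.
\end{defn}

Equivalently, there is a preorder $\tau$ on $[n]$ for which $I_1,\dots,I_n$ are the principal filters $I_s=\{s'\mid s'\ge_\tau s\}$, and $I_{n+1},\dots,I_m$ are arbitrary nonempty filters. By a), the polytope $P_\I$ has dimension $n$.

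\begin{ex}
Let $m=n$ and $\y=(1,\dots,1)$. The right side of (\ref{ineq}) is then the size of the order ideal generated by $S$, so $P_\I=Q_\tau$.

If $\tau$ is an antichain, then $I_{n+1},\dots,I_m$ are unrestricted, and $P_\I$ is the sum of $[0,1]^n$ and an arbitrary transversal polymatroid. If $\tau$ is a chain, repeating its filters gives the Pitman--Stanley polytopes \cite{PS} with positive integer parameters.
\end{ex}

From now on we fix a filter system $\I$. We call the elements of $[m]$ \emph{letters}, and we think of $I_j$ as the set of \emph{spots} open to a car that carries the letter $j$. For each $j$ we also fix a \emph{ranking} of $I_j$, that is, an injective map $\rho_j\colon I_j\to[n]$, with larger values preferred. The only requirement is that, for $s\in[n]$, the spot $s$ is the most preferred element of $I_s$. We call $s$ the \emph{home} of a car with letter $s$. Cars with letters greater than $n$ have no home.

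A \emph{queue} is a set $C\subset[n]$ of cars together with a letter $w_i$ for each $i\in C$. Cars with smaller numbers arrive earlier. A word of length $r\le n$ is regarded as a queue with $C=[r]$.

A \emph{parking} of a queue in a set $X\subset[n]$ of spots is an injective map $f\colon C\to X$ with $f(i)\in I_{w_i}$ for all $i$. If there is a parking in $X$, the \emph{best parking} in $X$ is obtained as follows: in order of arrival, each car takes its most preferred free spot of $X$ among those that still allow all later cars to park in $X$. Thus the best parking maximizes $(\rho_{w_i}(f(i)))_{i\in C}$ lexicographically. It depends on the numbers of the cars only through their order.

\begin{defn}\label{dlucky}
A word $w\in[m]^n$ is a \emph{parking word} if it has a parking in $[n]$. Let $\W$ be the set of parking words. Car $k$ of $w\in\W$ is \emph{lucky} if
\begin{itemize}
\item[a)] it has a home and occupies it in the best parking of $w$, and
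\item[b)] in the best parking in $[n]$ of the other $n-1$ cars, this spot is not occupied by a car earlier than $k$.
\end{itemize}
We write $\Lucky(w)$ for the set of lucky cars and $\lucky(w)$ for its size.
\end{defn}

By Hall's theorem, when $m=n$ the parking words are the words that have at most $|F|$ letters in each filter $F$ of $\tau$.

\begin{ex}\label{exV}
Let $I_1=\{1,2,3\}$, ranked in this order of preference, and let $I_2=\{2\}$ and $I_3=\{3\}$.

For $w=112$, the cars park at the spots $1,3,2$. Car $1$ is lucky, and car $2$ is not at home. Car $3$ is at home, but in its absence car $2$ would take spot $2$. So $\Lucky(112)=\{1\}$.

For $w=113$, the cars park at $1,2,3$, and nobody would take spot $3$ in the absence of car $3$. So $\Lucky(113)=\{1,3\}$.
\end{ex}

We can now state our interpretation of the magic coefficients.

\begin{thm}\label{main1}
For every filter system $\I$ and every choice of rankings,
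\begin{equation}\label{emain1}
i(P_\I,t)=\frac1{n!}\sum_{w\in\W}t^{\,n-\lucky(w)}(1+t)^{\lucky(w)}.
\end{equation}
Thus $n!\,\mu_k(P_\I)$ is the number of parking words with exactly $k$ unlucky cars.
\end{thm}

Since $tP_\I=P(t,\dots,t)$, this is a special case of the next statement.

\begin{thm}\label{main2}
For every filter system, every choice of rankings and every $\y\in\Z_{\ge0}^m$,
\begin{equation}\label{emain2}
|P(\y)\cap\Z^n|=\frac1{n!}\sum_{w\in\W}\ \prod_{k\in\Lucky(w)}(y_{w_k}+1)\prod_{k\notin\Lucky(w)}y_{w_k}.
\end{equation}
\end{thm}

\begin{rem}
The parameters in Theorem \ref{main2} may vanish. Taking an antichain and $y_1=\dots=y_n=0$, we see that (\ref{emain2}) applies to every transversal polymatroid.
\end{rem}

\section{Price trees}\label{strees}

Definition \ref{dlucky} compares the best parkings of several queues. In this section we encode all of them in one tree. The tool is the familiar duality between optimal assignments and prices \cite{SS}, with least prices as in \cite{Leonard}. We prove the facts that we need.

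Throughout the section we fix a queue $(w_i)_{i\in C}$ and write $F_i=I_{w_i}$.

\subsection{Utilities and prices}
The \emph{utility} of the spot $s\in F_i$ for car $i$ is
$$u_i(s)=(n+1)^{n-i}\rho_{w_i}(s).$$
For distinct $s,s'\in F_i$ we have
\begin{equation}\label{scale}
(n+1)^{n-i}\le|u_i(s)-u_i(s')|\le(n-1)(n+1)^{n-i}.
\end{equation}
Consequently, a nonempty sum of such differences, belonging to distinct cars, is nonzero and has the sign of the term of the earliest car. In particular, the best parking in a set $X$ is the unique parking in $X$ of largest total utility.

A \emph{price function} is a map $\pi\colon[n]\to\R_{\ge0}$ on the spots. We associate with it a graph $G(\pi)$ whose vertices are the cars, the spots and a \emph{root} $o$. (A car and a spot are always different vertices.) Car $i$ is joined to every spot that maximizes $u_i-\pi$ on $F_i$. The root is joined to every spot of price $0$.

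\begin{lem}\label{forest}
The graph $G(\pi)$ is a forest.
\end{lem}

\begin{proof}
A cycle would have the form $s_0,i_1,s_1,\dots,i_\ell,s_\ell=s_0$ with $\ell\ge2$, where the $s_p$ are spots and each $i_p$ is a car or the root. Setting $u_o=0$, we have
$$\pi(s_{p-1})-\pi(s_p)=u_{i_p}(s_{p-1})-u_{i_p}(s_p)\qquad(1\le p\le\ell).$$
The left sides add up to $0$. At least one $i_p$ is a car, so by (\ref{scale}) the right sides do not.
\end{proof}

An \emph{allotment} is a family $A=(A_i)_{i\in C}$ of disjoint nonempty sets $A_i\subset F_i$. Its \emph{type} is $(|A_i|)_{i\in C}$, and its utility is $\sum_i\sum_{s\in A_i}u_i(s)$. A parking is an allotment of type $(1,\dots,1)$. We say that $\pi$ \emph{supports} $A$ if each car $i$ is joined in $G(\pi)$ to all spots of $A_i$.

\begin{lem}\label{dual}
Let $A$ be an allotment with $\bigcup_iA_i\subset X\subset[n]$. Suppose that $\pi$ supports $A$ and vanishes on $X\setminus\bigcup_iA_i$. Then $A$ has strictly larger utility than every other allotment of the same type contained in $X$.
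\end{lem}

\begin{proof}
Let $q_i$ be the maximum of $u_i-\pi$ on $F_i$. An allotment $A'$ of the same type contained in $X$ has utility at most
$$\sum_{i\in C}|A_i|\,q_i+\sum_{s\in X}\pi(s).$$
Equality holds exactly when $\pi$ supports $A'$ and vanishes on $X\setminus\bigcup_iA'_i$. In particular, it holds for $A$.

An allotment that attains equality defines a subgraph of $G(\pi)$: join each spot of $X$ to its owner, or to the root if it has none. Any two of these subgraphs have the same degree at every vertex. Their symmetric difference therefore has only even degrees, and by Lemma \ref{forest} it has no edges.
\end{proof}

When $G(\pi)$ is connected, it is a tree rooted at $o$, so every other vertex has a \emph{parent}. The parent of a car is a spot. The parent of a spot is a car or the root.

\begin{lem}\label{exist}
Let $A$ have the largest utility among the allotments with the same type and the same union. Then there is a price function $\pi$ with the following properties:
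\begin{itemize}
\item[(i)] $\pi$ supports $A$.
\item[(ii)] $G(\pi)$ is connected, and the parent of each car $i$ lies in $A_i$.
\item[(iii)] If $A$ has the largest utility among all allotments of its type, then $\pi$ vanishes outside $\bigcup_iA_i$.
\end{itemize}
\end{lem}

\begin{proof}
Form a directed graph on the spots as follows. Whenever $s'\in A_i$ and $s\in F_i\setminus\{s'\}$, draw an arc $s\to s'$ with \emph{gain} $u_i(s)-u_i(s')$. This arc records that car $i$ could take $s$ and give up $s'$.

Carrying out all the exchanges on a directed cycle gives an allotment with the same type and union. Hence no cycle has positive total gain. We may therefore define $\pi(s)$ as the largest total gain of a directed walk starting at $s$, the walk of length $0$ included. This maximum is nonnegative and is attained on a path.

For every arc $s\to s'$ with $s'\in A_i$ we have
\begin{equation}\label{bellman}
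\pi(s)\ge u_i(s)-u_i(s')+\pi(s'),
\end{equation}
which proves (i).

Along a path of largest gain from a given spot, (\ref{bellman}) is an equality on every arc, and the last spot has price $0$. If $s\to s'$ is such an arc and $s'\in A_i$, then $i$ is joined in $G(\pi)$ to both $s$ and $s'$. Thus from every spot, and hence from every car, there is a walk in $G(\pi)$ to the root in which each car $i$ is followed by a spot of $A_i$. Erasing loops preserves this property. This proves (ii).

Finally, let $s\notin\bigcup_iA_i$. The exchanges on a directed path starting at $s$ give an allotment of the same type as $A$. Under the hypothesis of (iii), the path has gain at most $0$, so $\pi(s)=0$.
\end{proof}

\subsection{Reading parkings from the tree}

\begin{defn}
A \emph{base} of the queue is a set $B$ of $|C|$ spots in which it can park. Given a base $B$ and a spot $s\notin B$, we say that car $i$ \emph{claims} $s$ if it occupies $s$ in the best parking in $B\cup\{s\}$.

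A \emph{price tree} is a connected graph $G(\pi)$ in which distinct cars have distinct parents. These parents form a base, which we call the base of the tree.
\end{defn}

\begin{prop}\label{read}
Every base $B$ is the base of a price tree. Any such tree has the following properties:
\begin{itemize}
\item[(i)] The best parking in $B$ sends each car to its parent.
\item[(ii)] If $s\notin B$, the parent of $s$ is the car that claims $s$, or the root if no car does.
\item[(iii)] If $s$ is the parent of car $k$, the parent of $s$ is the car that occupies $s$ in the best parking of $C\setminus\{k\}$ in $B$, or the root if no car does.
\end{itemize}
\end{prop}

\begin{proof}
The tree exists by Lemma \ref{exist}, applied to the best parking in $B$. Statement (i) is Lemma \ref{dual} with $X=B$.

For (ii) and (iii), let
$$s=s_0,\ i_1,\ s_1,\ \dots,\ i_\ell,\ s_\ell,\ o$$
be the path from $s$ to the root, where $\ell\ge0$. In case (iii), car $k$ is a child of $s$, so it is not on this path, and we remove it from the queue.

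Starting from the parking in (i), move each car $i_p$ from $s_p$ to $s_{p-1}$. The new parking is supported by $\pi$. Let $X=B\cup\{s\}$ in case (ii) and $X=B$ in case (iii). The only vacant spot of $X$ is now $s_\ell$, which has price $0$. By Lemma \ref{dual}, we have found the best parking in $X$. In it, $s$ is occupied by $i_1$ if $\ell\ge1$ and is vacant if $\ell=0$.
\end{proof}

A parking word has the single base $[n]$. Parts (i) and (iii) thus give the following description of luck.

\begin{cor}\label{luckytree}
In a price tree of a parking word, car $k$ is lucky if and only if its parent is its home, and the parent of this spot is the root or a car later than $k$.
\end{cor}

\section{Deleting and inserting lucky cars}\label{sremove}

A \emph{marked word} is a pair $(w,T)$ with $w\in\W$ and $T\subset\Lucky(w)$. Expanding the products in (\ref{emain2}) gives
\begin{equation}\label{expand}
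\sum_{w\in\W}\ \prod_{k\in\Lucky(w)}(y_{w_k}+1)\prod_{k\notin\Lucky(w)}y_{w_k}
=\sum_{(w,T)}\ \prod_{k\notin T}y_{w_k},
\end{equation}
where the last sum is over all marked words. We will group its terms according to the letters of the unmarked cars and the homes of the marked ones.

\subsection{Lucky cars are leaves}
The next lemma is the only step of the proof that uses condition b) of Definition \ref{dfilter}.

\begin{lem}\label{leaf}
Let $\pi$ be a price function, and let $k$ be a car of a queue, with home $s$. Suppose that $s$ is joined in $G(\pi)$ to the root or to a car $j>k$. Then $s$ is a neighbor of $k$ in $G(\pi)$, and it is the only one.
\end{lem}

\begin{proof}
Let $s'\in I_s\setminus\{s\}$. Since car $k$ prefers its home to all other spots,
$$u_k(s)-u_k(s')\ge(n+1)^{n-k}.$$
It suffices to show that $\pi(s)-\pi(s')<(n+1)^{n-k}$. This is clear if $\pi(s)=0$. If $s$ is joined to a car $j>k$, then $s\in I_{w_j}$, and hence $s'\in I_s\subset I_{w_j}$. As $s$ maximizes $u_j-\pi$ on $I_{w_j}$, we get from (\ref{scale}) that
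\[\pi(s)-\pi(s')\le u_j(s)-u_j(s')\le(n-1)(n+1)^{n-j}<(n+1)^{n-k}.\qedhere\]
\end{proof}

\begin{prop}\label{marked}
Let $w\in[m]^n$ and $T\subset[n]$. Then $(w,T)$ is a marked word if and only if
\begin{itemize}
\item[a)] the letters $w_k$ with $k\in T$ are distinct elements of $[n]$,
\item[b)] $B=[n]\setminus\{w_k\mid k\in T\}$ is a base of the queue $(w_i)_{i\notin T}$, and
\item[c)] for this queue and this base, no spot $w_k$ with $k\in T$ is claimed by a car earlier than $k$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $(w,T)$ is a marked word, and take a price tree of $w$. Each car $k\in T$ has parent $w_k$, which gives a). By Corollary \ref{luckytree} and Lemma \ref{leaf}, all cars of $T$ are leaves. Deleting them gives a price tree of $(w_i)_{i\notin T}$ with base $B$, and no spot changes its parent. This proves b), and c) follows from Corollary \ref{luckytree} and Proposition \ref{read}(ii).

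Conversely, assume a), b) and c). Let $\pi$ define a price tree of $(w_i)_{i\notin T}$ with base $B$. By c) and Proposition \ref{read}(ii), for each $k\in T$ the parent of the spot $w_k$ is the root or a car later than $k$.

Now use the same prices for the whole word $w$. By Lemma \ref{leaf}, the graph $G(\pi)$ changes only by the addition of each $k\in T$ as a leaf attached to $w_k$. By a) and the definition of $B$, distinct cars still have distinct parents. Hence $w$ is a parking word and we have a price tree of $w$. Corollary \ref{luckytree} shows that all cars of $T$ are lucky.
\end{proof}

\subsection{Counting insertions}
The \emph{reduction} of a marked word $(w,T)$ is the pair $(v,B)$, where $v$ is the word obtained from $w$ by deleting the positions in $T$, and $B$ is the base in Proposition \ref{marked}.

For any word $v\in[m]^r$ with $r\le n$ and any base $B$ of $v$, define $c(v,B)=(c_1,\dots,c_r)$ by
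\begin{equation}\label{dc}
c_i=1+\#\{s\notin B\mid\text{car $i$ claims }s\}.
\end{equation}

\begin{lem}\label{count}
Let $B$ be a base of $v\in[m]^r$. The number of marked words with reduction $(v,B)$ is $n!/H(c(v,B))$.
\end{lem}

\begin{proof}
Consider $n$ distinct objects: the $r$ cars of $v$, and one marked car with letter $s$ for each $s\in[n]\setminus B$. By Proposition \ref{marked}, the marked words to be counted correspond to the linear orders of these objects in which the cars of $v$ keep their order, and the marked car with letter $s$ precedes car $i$ whenever $i$ claims $s$.

Let $O_i$ consist of the first $i$ cars of $v$ and the marked cars whose homes they claim. Then $O_1\subset\dots\subset O_r$ and $|O_i|=c_1+\dots+c_i$. The conditions say precisely that car $i$ is the last element of $O_i$, for every $i$.

Choose the linear order uniformly at random. Car $r$ is last in $O_r$ with probability $1/|O_r|$. Conditioned on this event, the order induced on $O_{r-1}$ is still uniform. Repeating the argument, all the conditions hold with probability $\prod_i|O_i|^{-1}=1/H(c(v,B))$.
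\end{proof}

\section{Proof of the main theorems}

To compare Lemma \ref{count} with Lemma \ref{words}, we have to know which vectors $c(v,B)$ occur. The answer is given by the following proposition, whose proof occupies Section \ref{sbij}.

\begin{prop}\label{bij}
For every $v\in[m]^r$ with $r\le n$, the map $B\mapsto c(v,B)$ is a bijection from the set of bases of $v$ onto $D(v)$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Group the terms on the right side of (\ref{expand}) by their reductions. By Lemma \ref{count} and Proposition \ref{bij}, their sum is
$$\sum_{r=0}^n\ \sum_{v\in[m]^r}y_v\sum_{B\text{ base of }v}\frac{n!}{H(c(v,B))}
=n!\sum_{r=0}^n\ \sum_{v\in[m]^r}y_v\sum_{c\in D(v)}\frac1{H(c)}.$$
By Lemma \ref{words}, this equals $n!\,|P(\y)\cap\Z^n|$, which proves Theorem \ref{main2}. Setting $\y=(t,\dots,t)$ gives Theorem \ref{main1}.
\end{proof}

The same statistic describes the ordinary Ehrhart coefficients and the interior lattice points.

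\begin{cor}\label{conseq}
Let $\I$ be a filter system.
\begin{itemize}
\item[(i)] The distribution of $\lucky$ on $\W$ does not depend on the rankings.
\item[(ii)] The coefficient of $t^r$ in $i(P_\I,t)$ is $\frac1{n!}\sum_{w\in\W}\binom{\lucky(w)}{n-r}$.
\item[(iii)] The number of parking words without lucky cars is $n!$ times the number of interior lattice points of $P_\I$.
\item[(iv)] For $y_1,\dots,y_n\ge1$, each $n!\,\mu_k(P(\y))$ is a polynomial with nonnegative integer coefficients in $y_1-1,\dots,y_n-1,y_{n+1},\dots,y_m$.
\end{itemize}
\end{cor}

\begin{proof}
Statement (i) follows from the uniqueness of (\ref{magic}), and (ii) from expanding (\ref{emain1}). For (iii), put $t=-1$ in (\ref{emain1}) and use Ehrhart--Macdonald reciprocity \cite{Macdonald}, by which $(-1)^ni(P_\I,-1)$ is the number of interior lattice points.

For (iv), apply Theorem \ref{main2} to $t\y$. The letter $s$ of a lucky car lies in $[n]$, and the factor of this car is $ty_s+1=(1+t)+(y_s-1)t$.
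\end{proof}

\section{Proof of Proposition \ref{bij}}\label{sbij}

The bases of $v$ are the bases of a transversal matroid. Oh \cite{Oh} matched the bases of such a matroid with the lattice points of a generalized permutohedron, using the mixed subdivisions of \cite{Postnikov}. Proposition \ref{bij} is a statement of the same kind. Since we need it for the particular map (\ref{dc}), we prove it directly.

Let $B$ be a base of $v$, and let $G(\pi)$ be a price tree with base $B$. Let $A_i$ consist of the parent of car $i$ and those children of $i$ that are not in $B$. These sets are disjoint, and by Proposition \ref{read}(ii) they form an allotment $A$ of type $c(v,B)$. The existence of such an allotment shows that $c(v,B)\in D(v)$.

Moreover, $\pi$ supports $A$. A spot outside $\bigcup_iA_i$ is a child of the root and has price $0$. By Lemma \ref{dual} with $X=[n]$,
\begin{equation}\label{unique}
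\text{$A$ is the unique allotment of type $c(v,B)$ with the largest utility.}
\end{equation}

\subsection{Injectivity}
Suppose that $c(v,B)=c(v,B')$, and let $G(\pi)$ and $G(\pi')$ be price trees with bases $B$ and $B'$. By (\ref{unique}), they give the same allotment $A$.

Take a spot $s$, and let $s=s_0,i_1,s_1,\dots,i_\ell,s_\ell,o$ be its path to the root in $G(\pi)$. Then $s_p\in A_{i_p}$ for $1\le p\le \ell$. Since $\pi'$ also supports $A$,
$$\pi(s_{p-1})-\pi(s_p)=u_{i_p}(s_{p-1})-u_{i_p}(s_p)\le\pi'(s_{p-1})-\pi'(s_p).$$
Adding these inequalities and using $\pi(s_\ell)=0\le\pi'(s_\ell)$, we get $\pi(s)\le\pi'(s)$. By symmetry, $\pi=\pi'$. The two trees coincide, so $B=B'$.

\subsection{Surjectivity}
Let $c\in D(v)$. By Hall's theorem, there is an allotment of type $c$. Choose one, $A$, of largest utility, and let $\pi$ be given by Lemma \ref{exist}. The parent $b_i$ of car $i$ lies in $A_i$, so these parents are distinct. Hence $G(\pi)$ is a price tree with base $B=\{b_1,\dots,b_r\}$.

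Each spot of $A_i\setminus\{b_i\}$ is a neighbor of $i$ other than its parent, so it is a child of $i$. It does not lie in $B$, because the sets $A_j$ are disjoint. Every remaining spot outside $B$ lies outside $\bigcup_iA_i$, so it has price $0$ and is a child of the root. By Proposition \ref{read}(ii), car $i$ claims exactly the spots of $A_i\setminus\{b_i\}$. Therefore $c(v,B)=c$, and Proposition \ref{bij} is proved. \qed

\section{Examples and further discussion}

\subsection{Examples}

\begin{ex}[A chain]
Let $m=n$ and $I_s=\{s,s+1,\dots,n\}$, with smaller spots preferred. The parking words are the classical parking functions. The classical protocol parks every subword of a parking function, so it produces the best parking. Under this protocol, removing a car has no effect on earlier cars. Hence condition b) of Definition \ref{dlucky} follows from a), and $\lucky$ is the classical statistic. Theorem \ref{main1} and the Pitman--Stanley formula \cite{PS} for $i(P_\I,t)$ give
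$$\sum_{w\in\W}t^{\,n-\lucky(w)}(1+t)^{\lucky(w)}=(t+1)\prod_{j=2}^n\big((n+1)t+j\big).$$
This is equivalent to the enumeration of parking functions by lucky cars due to Gessel and Seo \cite{GS}.
\end{ex}

\begin{ex}[A branching poset]
For the system of Example \ref{exV}, the polytope is given by $x\ge0$, $x_1\le1$, $x_1+x_2\le2$, $x_1+x_3\le2$ and $x_1+x_2+x_3\le3$. It has $13$ parking words:
\begin{center}
\begin{tabular}{c|l}
$\lucky(w)$ & $w$\\ \hline
$3$ & $123,\ 132,\ 213,\ 231,\ 312,\ 321$\\
$2$ & $121,\ 211,\ 113,\ 131,\ 311$\\
$1$ & $111,\ 112$
\end{tabular}
\end{center}
Counting the lattice points of $tP_\I$ according to which of $x_2,x_3$ exceed $t$, we find
\begin{align*}
i(P_\I,t)&=(t+1)^3+2(t+1)\binom{t+1}2+\binom{t+1}3\\
&=\tfrac16\big(6(1+t)^3+5t(1+t)^2+2t^2(1+t)\big),
\end{align*}
as Theorem \ref{main1} predicts. Without condition b) of Definition \ref{dlucky}, the word $112$ would be in the wrong row.
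\end{ex}

\begin{ex}[A square plus a triangle]
Let $I_1=\{1\}$, $I_2=\{2\}$ and $I_3=\{1,2\}$, with spot $1$ preferred in $I_3$. The words $12$ and $21$ have two lucky cars. The words $13$, $23$ and $32$ have one, and the words $31$ and $33$ have none. So
$$i(P_\I,t)=\tfrac12\big(2(1+t)^2+3t(1+t)+2t^2\big)=\tfrac72t^2+\tfrac72t+1.$$
Indeed, $P_\I$ is a pentagon of area $7/2$ with seven lattice points on its boundary. It has one interior lattice point, in agreement with Corollary \ref{conseq}(iii).
\end{ex}

\subsection{Further discussion}
All the simplices $\Delta_I$ have the origin as a vertex. This assumption cannot simply be dropped, even when one summand is the unit cube. To see this, let
$$P'=[0,1]^n+\Delta_{[n]},\qquad P''=[0,1]^n+\conv(e_1,\dots,e_n).$$
Then $P''$ is the part of $P'$ on which $x_1+\dots+x_n\ge1$, so
$$i(P',t)-i(P'',t)=\binom{t+n-1}n.$$

By (\ref{magic}), every magic positive $n$-dimensional polytope $P$ satisfies
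$$2^n\,|i(P,-\tfrac12)|\le\sum_k\mu_k(P)=\vol(P).$$
The polytope $P'$ is magic positive by Theorem \ref{main1}, and
$$\vol(P'')\le\vol(P')=\sum_{k=0}^n\binom nk\frac1{k!}\le\sum_{k\ge0}\frac{n^k}{(k!)^2}\le e^{2\sqrt n}.$$
If $P''$ were also magic positive, evaluating the difference of the two Ehrhart polynomials at $t=-1/2$ would give
$$\frac1{2^{n-1}n}\binom{2n-2}{n-1}\le2e^{2\sqrt n}.$$
The left side grows exponentially in $n$. So $P''$ is not magic positive for large $n$, and no formula of the form (\ref{emain1}) can hold for it.

Finally, Theorem \ref{main2} says that two finite sets have the same size. One is $\mathfrak S_n\times(P(\y)\cap\Z^n)$. The other consists of the parking words $w$ with an integer label $0\le z_k\le y_{w_k}$ on each car, where only lucky cars may have the label $0$. Our proof passes through Lemma \ref{words}, so it does not match these sets directly.

\begin{ques}
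Is there a natural bijection between these two sets that comes from a polyhedral decomposition of $P(\y)$?
\end{ques}

\end{document}
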